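\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pre}{\mathcal{P}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\CoAlg}{\mathsf{CoAlg}}
\newcommand{\Bi}{\mathsf{BiAlg}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Sect}{\mathsf{Sect}}
\newcommand{\Env}{\mathsf{Env}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Cell}{\mathsf{Cell}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Free}{\mathrm{Free}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
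\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}[defi]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}

\begin{document}

\title{The Rigidification of Bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which kinds of homotopy coherent bialgebra can be made strict.
For every presentably symmetric monoidal $\infty$-category $\C$, we build a symmetric monoidal model category out of the sections of a Grothendieck construction.
In it, strict $Q$-algebras in $O$-coalgebras model the coherent ones for all operads $Q$ and unital operads $O$ of bounded size, provided that every prime occurring in the symmetries of both $Q$ and $O$ is inverted in $\C$.
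For modules over a connective ring spectrum, this condition is also necessary.
In particular, a single model of spectra rigidifies both commutative bialgebras and cocommutative bialgebras, while no model rigidifies bicommutative ones.
\end{abstract}

\tableofcontents

\section{Introduction}

A symmetric monoidal model category $\M$ with cofibrant unit presents a symmetric monoidal $\infty$-category $\C=\M^c[W^{-1}]$, and a strict algebraic structure on cofibrant objects gives a homotopy coherent one in $\C$.
For associative and commutative algebras, $\M$ can be chosen so that this process loses nothing.
We study the same question for bialgebras.
Given coloured operads $Q$ and $O$ in sets, write $\Bi_{Q,O}=\Alg_Q\CoAlg_O$.
We say that $\M$ \emph{rigidifies $(Q,O)$-bialgebras} if the comparison functor
\[
\Bi_{Q,O}(\M^c)[W^{-1}]\longrightarrow \Bi_{Q,O}(\C)
\]
is an equivalence of $\infty$-categories.

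Whether such an $\M$ exists turns out to be an arithmetic question.
Let $\Pi(O)$ be the set of primes dividing the order of the symmetry group of some operation of $O$.
Thus $\Pi(\Ass)$ is empty and $\Pi(\Com)$ contains every prime.
Our main result combines Theorems \ref{thm:model}, \ref{thm:main} and \ref{thm:obstruction}.

\begin{thm*}
Let $\C$ be a presentably symmetric monoidal $\infty$-category, $\Lambda$ a set of primes inverted in $\C$ (possibly empty; see \S\ref{sec:primes}), and $\mu$ an infinite cardinal.
\begin{enumerate}
\item $\C$ is presented by a left proper, combinatorial, simplicial symmetric monoidal model category $\M$ with cofibrant unit which has the following property.
Let $Q$ be an operad and $O\to U$ a map of operads with $U$ unital, all three having at most $\mu$ operations.
If $\Pi(Q)\cap\Pi(U)\subseteq\Lambda$, then $\M$ rigidifies $(Q,O)$-bialgebras.
\item If $\C$ is stable and $H\mathbb{F}_p\otimes\one\neq0$ for some $p\in\Pi(Q)\cap\Pi(O)$, then no model of $\C$ rigidifies $(Q,O)$-bialgebras.
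\end{enumerate}
\end{thm*}

For unital $O$ and a connective $E_\infty$-ring $R$, this gives an exact criterion.
Some model of $\Mod_R$ rigidifies $(Q,O)$-bialgebras if and only if every prime in $\Pi(Q)\cap\Pi(O)$ is invertible in $\pi_0R$ (Corollary \ref{cor:iff}).

The argument proceeds as follows.
In \S\ref{sec:prelims} we fix notation, deferring some lemmas on localizations to Appendix \ref{sec:appendix}.
In \S\ref{sec:flat} we resolve $\C$ by a diagram of ordinary symmetric monoidal categories, indexed by an ordinary category $I$.
In \S\ref{sec:sections} we study the sections of the Grothendieck construction of this diagram, and in \S\ref{sec:model} we put a model structure on the simplicial sections.
Part 1 of the theorem is proved in \S\ref{sec:rigid}, and part 2 in \S\ref{sec:sharp}.

\subsection{Motivation and relation to other work}

Beardsley and Wong introduced the enriched Grothendieck construction \cite{BW} with a particular use in mind.
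They wanted to describe bialgebras and comodules in quasicategories by more rigid means, and they continued this programme in \cite{BW2}.
Their construction takes a pseudofunctor from an ordinary category to enriched categories.
Our $\M$ is the category of sections of such a construction, and the theorem says how far the rigid description can go.

For algebras alone the question is well understood.
Lurie proved rigidification theorems for associative and commutative algebras \cite[4.1.8.4, 4.5.4.7]{HA}, and Pavlov and Scholbach treated general operads \cite{PaS}.
Nikolaus and Sagave showed that every presentably symmetric monoidal $\infty$-category has a model, and that it can be chosen to behave well for commutative algebras \cite{NS}.
We claim nothing new when $O$ is the trivial operad.

Once comultiplications are present, the familiar models fail.
P\'eroux and Shipley showed that all comonoids are cocommutative in symmetric spectra, orthogonal spectra and EKMM spectra \cite{PeS}.
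P\'eroux deduced that coalgebras do not rigidify in the usual diagram categories of spectra \cite{Per1}.
Our definition of rigidification, including the restriction to $\M^c$, follows \cite[\S3]{Per1}.
There are positive results in chain complexes over a field, for connective comodules over a simply connected coalgebra \cite{Per3} and for coalgebras over a cofibrant operad \cite{PRY}.
These works fix the model, whereas we allow it to vary.

The particular difficulty with bialgebras is that the two structures pull in opposite directions.
Strict commutative algebras need objects on whose tensor powers the symmetric groups act freely, and a cocommutative comultiplication is a fixed point of such an action.
The usual source of free actions is the positive model structure, which goes back to J.~Smith; see \cite{Shi,SS}.
We adapt this idea, replacing its category of finite sets and injections by one that contains the universal coalgebra over each unital operad.
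We also borrow from Dugger's universal model categories \cite{Dug}.
The obstruction in \S\ref{sec:sharp} is suggested by the description of bialgebra operations as spans \cite{Pir}.
For $Q=O=\Com$, it reflects the classical fact that an $E_\infty$-space need not be equivalent to a strictly commutative monoid.

\section{Preliminaries}\label{sec:prelims}

The word `category' means an ordinary category, which we also regard as an $\infty$-category.
We write $\Pre(D)$ and $\Psh(D)$ for presheaves of spaces and of sets, $y$ for the Yoneda embedding, and $sD$ for simplicial objects in $D$.
The space of symmetric monoidal functors is denoted $\Map^\otimes$.

\subsection{Operads, coalgebras and bialgebras}\label{sec:operads}

An \emph{operad} is a coloured symmetric operad in sets.
It is \emph{unital} if each colour has exactly one nullary operation.
The \emph{symmetry group} of an $n$-ary operation $\theta$ is its stabilizer $\Sigma_\theta\subseteq\Sigma_n$.

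The envelope $\Env(O)$ is the symmetric monoidal category of finite lists of colours.
A morphism $w\to z$ is a function from the entries of $w$ to those of $z$, together with an operation for each fibre.
For a symmetric monoidal $\infty$-category $\D$, we put
\[
\CoAlg_O(\D)=\Alg_O(\D^\op)^\op\simeq\Fun^\otimes(\Env(O)^\op,\D).
\]
This is symmetric monoidal under the colourwise tensor product \cite[3.2.4.4]{HA}.
We use three standard facts.

\begin{enumerate}
\item There is an equivalence $\Fun([n],\CoAlg_O(\D))\simeq\CoAlg_{O_n}(\D)$, natural in $\D$, where $O_n=O\times_{\mathsf{Fin}_*}([n]^\op)^{\amalg}$ \cite[2.4.3.18]{HA}.
This $O_n$ is again an operad in sets, with finitely many operations over each operation of $O$.
\item If $\D$ is presentably symmetric monoidal, then so is $\CoAlg_O(\D)$, and its colimits and equivalences are detected colourwise \cite{Per2}.
\item If $\A$ is presentably symmetric monoidal, then $\Alg_Q(\A)$ is presentable, and its sifted colimits and equivalences are detected colourwise.
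The free algebra on a family $V=(V_d)$ is
\begin{equation}\label{eq:free}
\Free(V)_d=\coprod_{[\theta]}(V_{d_1}\otimes\dots\otimes V_{d_n})_{h\Sigma_\theta},
\end{equation}
where $\theta\in Q(d_1,\dots,d_n;d)$ runs over the operations with output $d$, up to permutation of the inputs \cite[\S3.1.3, \S3.2.2, \S3.2.3]{HA}.
When $\A$ is an ordinary category, these orbits are ordinary quotients.
\end{enumerate}

\subsection{Inverting primes}\label{sec:primes}

A finite group is a \emph{$\Lambda$-group} if all primes dividing its order lie in $\Lambda$.
We say that $\Lambda$ is \emph{inverted} in a presentably symmetric monoidal $\infty$-category if $\one_{hH}\to\one$ is an equivalence for every $\Lambda$-group $H$.
The empty set is always inverted.
In $\Mod_R$, so is the set of primes invertible in $\pi_0R$, because $|H|$ annihilates the reduced homology of $BH$.

Let $\Spc_\Lambda$ be the localization of spaces at the maps $BH\to*$, for all $\Lambda$-groups $H$.
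It contains the sets.
If a finite group $G$ acts on a set $X$ and all stabilizers are $\Lambda$-groups, then the orbit object $X_{hG}$, formed in $\Spc_\Lambda$, is the set $X/G$.

For a small symmetric monoidal category $D$, let $\Pre_\Lambda(D)=\Fun(D^\op,\Spc_\Lambda)$.
This is the localization of $\Pre(D)$ at the maps $y(x)\times BH\to y(x)$, which is compatible with Day convolution.
By \cite[\S4.8.1]{HA}, it is the free presentably symmetric monoidal $\infty$-category on $D$ in which $\Lambda$ is inverted.
Its discrete objects form $\Psh(D)$, and truncation $\Pre_\Lambda(D)\to\Psh(D)$ is a symmetric monoidal left adjoint.
A reader who is only interested in spectra can take $\Lambda=\emptyset$ throughout.

\subsection{Grothendieck constructions and sections}\label{sec:gr}

Let $A$ be a pseudofunctor from a small category $I$ to categories, with transition functors $f_!$.
As in \cite{BW}, there is an opfibration $Gr\,A\to I$ and a fibration $Gr^\vee A\to I^\op$.
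Both have as objects the pairs $(i,a)$ with $a\in A_i$, and
\begin{align*}
Gr\,A\big((i,a),(k,b)\big)&=\coprod_{f\colon i\to k}A_k(f_!a,b),\\
Gr^\vee A\big((k,b),(i,a)\big)&=\coprod_{f\colon i\to k}A_k(b,f_!a).
\end{align*}
The functor from $Gr\,A$ to the $\infty$-categorical colimit of $A$ is a localization \cite[3.3.4.3]{HTT}.

Let $\Sect(A)$ be the category of sections of $Gr\,A\to I$.
An object consists of $X_i\in A_i$ and compatible maps $f_!X_i\to X_k$.
If the $A_i$ have coproducts and the $f_!$ preserve them, then evaluation at $i$ has a left adjoint $F_i$, given by
\[
(F_ia)_k=\coprod_{f\colon i\to k}f_!a .
\]
Sections also make sense for diagrams of $\infty$-categories, and they form a weighted limit, namely the lax limit \cite{GHN}.
Hence $\Sect$ takes diagrams of symmetric monoidal $\infty$-categories to symmetric monoidal $\infty$-categories, and it commutes with $\CoAlg_O$.

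\section{Flat Presheaves and the Index Category}\label{sec:flat}

From now until the end of \S\ref{sec:rigid}, we fix $\C$, $\Lambda$ and $\mu$ as in the Introduction.
A set, operad or category is \emph{bounded} if it has at most $\mu$ elements, operations or morphisms.

\subsection{The category $E$}

Let $\mathbb{U}$ be the disjoint union of the bounded unital operads, one from each isomorphism class, and let
\[
E=\Env(\mathbb{U})^\op .
\]
Since $\mathbb{U}$ is unital, the unit of $E$ is a terminal object.

For a small symmetric monoidal category $P$, put $\widehat P=\Pre_\Lambda(E\times P)$.
We write $y(w)$ for $y(w,\one)$, and we send $P$ to $\widehat P$ by $p\mapsto y(\one,p)$.
An \emph{$E$-functor} is a cocontinuous symmetric monoidal functor under $\Pre_\Lambda(E)$.
Finite products of symmetric monoidal $\infty$-categories are also coproducts.
Therefore $E$-functors $\widehat P\to\D$ are the same as symmetric monoidal functors $P\to\D$.

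We place $\C$ under $\Pre_\Lambda(E)$ by the functor $E\to\C$ that is constant at the unit.
So $E$ is invisible in $\C$; its only role is to make group actions tame.

\subsection{Flat presheaves}

\begin{defi}
An action of a finite group $G$ on $w\in E$ is \textbf{admissible} if, for every $z\in E$, the stabilizers of the action on $E(z,w)$ are $\Lambda$-groups.
An \textbf{admissible quotient} of $X\in\widehat P$ is an object $(y(w)\otimes X)_{hG}$, where $G$ acts admissibly on $w$ and in any way on $X$.

Let $H(P)\subseteq\widehat P$ be the closure of the representables under retracts and admissible quotients.
Let $J(P)$ consist of all coproducts of objects of $H(P)$, and $J_\mu(P)$ of the bounded coproducts.
We call the objects of $J(P)$ \textbf{flat}.
\end{defi}

Both $H(P)$ and $J_\mu(P)$ are essentially small.

\begin{lem}\label{lem:flat}
\begin{enumerate}
\item The objects of $H(P)$ are connected presheaves of sets. In particular $J(P)$ is an ordinary category.
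\item $J(P)$ and $J_\mu(P)$ are closed under tensor products, retracts and admissible quotients.
\item An $E$-functor $\widehat P\to\widehat{P'}$ that takes $P$ into $J_\mu(P')$ takes $J_\mu(P)$ into $J_\mu(P')$ and $J(P)$ into $J(P')$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the objects $X$ such that $y(v)\otimes X$ is discrete for all $v\in E$.
They include the representables and are closed under retracts.
We show that they are closed under admissible quotients.

Let $G$ act on such an $X$, and admissibly on $w$.
Put $Y=y(v)\otimes X$, so that $y(w)\otimes Y$ is discrete.
As the unit of $E$ is terminal, the terminal presheaf is $\top=\colim_{p}y(\one,p)$.
Hence $y(w)\otimes\top=\colim_p y(w,p)$ is the presheaf $(z,q)\mapsto E(z,w)$.
The equivariant map $y(w)\otimes Y\to y(w)\otimes\top$ shows that all stabilizers in $y(w)\otimes Y$ are $\Lambda$-groups.
So $(y(w)\otimes Y)_{hG}=y(v)\otimes(y(w)\otimes X)_{hG}$ is discrete, as required.

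The functor $\pi_0\colon\Psh(E\times P)\to\mathsf{Set}$ is cocontinuous and symmetric monoidal.
Therefore connectedness also passes to retracts and admissible quotients.

(2) The functor $-\otimes Y$ takes retracts of $X$ to retracts of $X\otimes Y$, and admissible quotients of $X$ to admissible quotients of $X\otimes Y$.
By induction in each variable, $H(P)$ is closed under $\otimes$, and so are $J(P)$ and $J_\mu(P)$.

Let $X=\coprod X_\alpha$ with $X_\alpha\in H(P)$.
A retract of $X$ is a coproduct of retracts of some of the $X_\alpha$.
A group $G$ acting on $X$ permutes the $X_\alpha$, with stabilizers $G_\alpha$, and
\[
(y(w)\otimes X)_{hG}=\coprod_{[\alpha]}(y(w)\otimes X_\alpha)_{hG_\alpha}.
\]
Admissibility passes to subgroups, so each summand lies in $H(P)$.

(3) An $E$-functor preserves coproducts, retracts and admissible quotients, and commutes with $y(w)\otimes-$.
Now apply (2).
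\end{proof}

\subsection{The category $I$}

For each bounded operad $O$, up to isomorphism, choose a small dense full subcategory of $\CoAlg_O(\C)$.
Let $\C_0\subseteq\C$ be the full subcategory generated by $\one$ and the underlying objects of all these coalgebras, under tensor products, retracts, bounded coproducts and orbits of finite group actions.
It is essentially small.
By Lemma \ref{lem:dense}(2), $\CoAlg_O(\C_0)$ is dense in $\CoAlg_O(\C)$ for every bounded $O$.

Let $\mathcal{G}$ be the following small $\infty$-category.
Its objects are the bounded symmetric monoidal categories, one from each isomorphism class.
Its morphisms $P\to P'$ are the $E$-functors $\widehat P\to\widehat{P'}$ taking $P$ into $J_\mu(P')$.
These compose by Lemma \ref{lem:flat}(3), and
\begin{equation}\label{eq:G}
\Map_{\mathcal G}(P,P')\simeq\Map^\otimes(P,J_\mu(P')).
\end{equation}
It follows that $\mathcal G$ has finite coproducts, given by products of categories.

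An $E$-functor $\widehat P\to\C$ that takes $P$ into $\C_0$ takes $J_\mu(P)$ into $\C_0$.
Hence $P\mapsto\Map^\otimes(P,\C_0)$ is a presheaf on $\mathcal G$.
Let $\mathcal X$ be its $\infty$-category of elements.
The presheaf takes finite coproducts to products, so $\mathcal X$ has finite coproducts.

\begin{lem}
There is a small category $I$ with finite coproducts and a cofinal functor $u\colon I\to\mathcal X$.
\end{lem}

\begin{proof}
Choose a small category $I_0$ and a cofinal functor $I_0\to\mathcal X$ \cite[4.2.3.14]{HTT}.
Let $I$ be the free completion of $I_0$ under finite coproducts, and let $u$ be the coproduct-preserving extension.
A functor into $\mathcal X$ is cofinal exactly when the colimit of its composite with $y$ is terminal \cite[4.1.3.1]{HTT}.

Since $I$ is sifted, the colimit of $yu$ may be computed in the $\infty$-category $\Pre_\Sigma(\mathcal X)$ of product-preserving presheaves.
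As a functor to $\Pre_\Sigma(\mathcal X)$, $yu$ preserves finite coproducts, so it is left Kan extended from $I_0$.
Its colimit is therefore the colimit over $I_0$, which is terminal.
\end{proof}

We fix such an $I$.
It indexes a diagram $i\mapsto\widehat{P_i}$ of $E$-functors, with a cocone $\varphi_i\colon\widehat{P_i}\to\C$.

\begin{prop}\label{prop:colim}
For every bounded operad $O$, the $\varphi_i$ induce an equivalence
\[
\colim_{i\in I}\CoAlg_O(J_\mu(P_i))\simeq\CoAlg_O(\C_0).
\]
\end{prop}

\begin{proof}
Every presheaf is the colimit of representables over its $\infty$-category of elements.
So (\ref{eq:G}) and the cofinality of $u$ give
\[
\colim_{i\in I}\Map^\otimes(P,J_\mu(P_i))\simeq\Map^\otimes(P,\C_0)
\]
for every bounded $P$.
Take $P=\Env(O_n)^\op$.
By Fact 1 of \S\ref{sec:operads}, the cocone in the statement becomes a colimit after applying $\Map([n],-)$, for every $n$.
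The nerve from $\infty$-categories to simplicial spaces is fully faithful, so the cocone is a colimit.
\end{proof}

\section{Sections of the Grothendieck Construction}\label{sec:sections}

\subsection{The functor $\Phi$}

Truncating the diagram $\widehat{P_\bullet}$ gives a pseudofunctor $i\mapsto\Psh(E\times P_i)$, whose transition functors are cocontinuous and symmetric monoidal.
By Lemma \ref{lem:flat}, it contains $J(P_\bullet)$ as a diagram of full symmetric monoidal subcategories.
Put
\[
\F=\Sect(J(P_\bullet))\ \subseteq\ \K=\Sect(\Psh(E\times P_\bullet)).
\]
Colimits and tensor products in $\K$ are computed separately at each $i$.
The objects $F_iy(x)$ corepresent cocontinuous, jointly conservative functors.
So $\K$ is a presheaf category, and it is closed symmetric monoidal.
The subcategory $\F$ is closed under tensor products, coproducts, summands and retracts.

The cocone $\varphi$ gives a symmetric monoidal functor $\F\to\Fun(I,\C)$.
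Since $I$ is sifted, $\colim\colon\Fun(I,\C)\to\C$ is symmetric monoidal too.
We denote the composite by
\[
\Phi\colon\F\to\C,\qquad \Phi X=\colim_{i\in I}\varphi_i(X_i).
\]
It preserves coproducts.
Geometric realization extends it to a symmetric monoidal functor $s\F\to\C$.
We use the letter $\Phi$ for this extension, and for all the functors induced on coalgebras and bialgebras.

For the rest of this section, $O$ is a bounded operad, and
\[
\A=\CoAlg_O(\C),\qquad \F_O=\CoAlg_O(\F),\qquad A_i=\CoAlg_O(J_\mu(P_i)).
\]
By \S\ref{sec:gr}, $\F_O$ is the category of sections of $\CoAlg_O(J(P_\bullet))$, and $\Phi\colon\F_O\to\A$ is given by the same formula as above.

\subsection{Connected coalgebras and free sections}

If $Y$ is an $O$-coalgebra in $J(P)$, then $\pi_0Y$ is an $O$-coalgebra in sets.
This is a family of sets $\pi_0Y(c)$ with one unary map for each input of each operation.
Call $Y$ \emph{connected} if the equivalence relation generated by these maps has exactly one class.

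\begin{lem}\label{lem:connected}
Every $O$-coalgebra in $J(P)$ is a coproduct of connected ones.
If $Y$ is connected, then $\Hom(Y,-)$ preserves coproducts.
Moreover, $Y$ is then a $\mu^+$-filtered union of connected subcoalgebras which lie in $J_\mu(P)$ and are colourwise summands.
\end{lem}

\begin{proof}
The tensor product distributes over coproducts.
So a subfamily of $\pi_0Y$ that is closed under the unary maps picks out a subcoalgebra which is colourwise a summand.
For the same reason, a coalgebra map that lands colourwise in such a subcoalgebra factors through it.
The first two claims follow.
For the third, any $\mu$ elements of $\pi_0Y$ can be joined by finite zigzags, and the closure of the resulting set under the unary maps is bounded.
\end{proof}

\begin{lem}\label{lem:freesection}
For $Y\in\CoAlg_O(J(P_i))$ and $f\colon i\to k$, the composite
\[
\varphi_k(f_!Y)\to\varphi_k((F_iY)_k)\to\Phi F_iY
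\]
is an equivalence.
\end{lem}

\begin{proof}
The diagram $k\mapsto\varphi_k((F_iY)_k)$ is the left Kan extension of $f\mapsto\varphi_k(f_!Y)$ along the discrete opfibration $I_{i/}\to I$.
The latter diagram consists of equivalences, and $I_{i/}$ has an initial object.
\end{proof}

\subsection{Test categories}

Let $\bA\subseteq\F_O$ be an essentially small full subcategory.
The restriction $\Phi|_\bA$ gives an adjunction
\[
\Psi\colon\Pre(\bA)\rightleftarrows\A\colon h,\qquad hY=\Map(\Phi-,Y).
\]
For $X\in\F_O$, let $RX=\Hom(-,X)\in\Pre(\bA)$.
The action of $\Phi$ on morphisms is a map $RX\to h\Phi X$, whose adjunct is a map $\Psi RX\to\Phi X$.

\begin{defi}
We call $\bA$ a \textbf{test category} if the following hold.
\begin{itemize}
\item[(T1)] $\Psi RX\to\Phi X$ is an equivalence for all $X\in\F_O$. Equivalently, $\Phi$ is left Kan extended from $\bA$.
\item[(T2)] $h$ is fully faithful. Equivalently, $\Phi|_\bA$ is dense.
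\end{itemize}
\end{defi}

\begin{prop}\label{prop:test}
The objects $F_ia$, for $i\in I$ and connected $a\in A_i$, span a test category $\bA^{\mathrm{fr}}$.
\end{prop}

\begin{proof}
\emph{Proof of (T1).}
Call $X$ good if $\Psi RX\to\Phi X$ is an equivalence.
Objects of $\bA^{\mathrm{fr}}$ are good.
We have $RX(F_kb)=\Hom(b,X_k)$, so $R$ preserves coproducts by Lemma \ref{lem:connected}.
Hence coproducts of good objects are good.

Let $Y\in\CoAlg_O(J(P_i))$ be connected, and write it as the union of the $Y_\alpha$ from Lemma \ref{lem:connected}.
Colourwise, $Y$ is a coproduct and the $Y_\alpha$ are a filtered family of partial coproducts that exhaust it.
So $\varphi_iY=\colim\varphi_iY_\alpha$, and $\Phi F_iY=\colim\Phi F_iY_\alpha$ by Lemma \ref{lem:freesection}.
An object $b\in A_k$ has boundedly many components, so every map $b\to f_!Y$ factors through some $f_!Y_\alpha$.
Thus $RF_iY=\colim RF_iY_\alpha$, and $F_iY$ is good.
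Taking coproducts, $F_iY$ is good for every $Y$.

Finally, consider the comonad $\bot X=\coprod_iF_iX_i$ on $\F_O$.
The resolution $\bot^{\bullet+1}X\to X$ has good terms, and it splits after evaluation at each $k\in I$.
Both $\Phi$ and $R$ therefore take it to a colimit diagram, so $X$ is good.

\emph{Proof of (T2).}
The functor $\varphi\colon Gr\,A\to\A$ is a localization onto the dense subcategory $\CoAlg_O(\C_0)$, by Proposition \ref{prop:colim}.
It is therefore dense, by Lemma \ref{lem:dense}(1).
We transfer this to the functor $F\colon Gr^\vee A\to\F_O$ sending $(i,a)$ to $F_ia$.

Let $D$ be the category of triples $(i,a,f)$ with $a\in A_i$ and $f\colon i\to k$.
A morphism $(j,b,g\colon j\to l)\to(i,a,f\colon i\to k)$ consists of $s\colon i\to j$, a map $b\to s_!a$, and $t\colon l\to k$ with $f=tgs$.
There are functors
\[
Gr^\vee A\xleftarrow{\ \mathrm{pr}\ }D\xrightarrow{\ \mathrm{ev}\ }Gr\,A,\qquad (i,a)\ \leftarrow\!\shortmid\ (i,a,f)\mapsto(k,f_!a).
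\]
The functor $\mathrm{pr}$ is an opfibration with contractible fibres $I_{i/}$.
The functor $\mathrm{ev}$ is an opfibered functor over $I$, where $D$ lies over $I$ via $k$.
On the fibre over $k$ it has the fully faithful left adjoint $b\mapsto(k,b,1_k)$.
By Lemma \ref{lem:loc}, both functors are localizations.

The maps of Lemma \ref{lem:freesection} are natural on $D$, so $\varphi\circ\mathrm{ev}\simeq\Phi F\circ\mathrm{pr}$.
Two applications of Lemma \ref{lem:dense}(1) show that $\Phi F$ is dense.

When $b$ is connected, the map $Gr^\vee A((k,b),(i,a))\to\Hom(F_kb,F_ia)$ is a bijection.
So $F$ identifies the full subcategory of connected objects with $\bA^{\mathrm{fr}}$, and (T1) says that $\Phi F$ is left Kan extended from this subcategory.
Lemma \ref{lem:dense}(2) now gives (T2).
\end{proof}

\begin{lem}\label{lem:moretest}
Let $\bA$ be a test category.
\begin{enumerate}
\item Every essentially small full subcategory of $\F_O$ containing $\bA$ is a test category.
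\item Let $\varepsilon\colon e\to\one$ be a map in $\F_O$ inverted by $\Phi$, and suppose $\bA$ is closed under $e\otimes-$. Then the full subcategory $\bA^+$ on the objects $e\otimes a$, for $a\in\bA$, is a test category.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $\bA'\subseteq\bA''$ and $\Phi|_{\bA''}$ is left Kan extended from $\bA'$.
Then one of the two is a test category if and only if the other is, by \cite[4.3.2.8]{HTT} and Lemma \ref{lem:dense}(2).
This proves (1).

For (2), fix $a\in\bA$.
The inclusion $\bA^+/a\to\bA/a$ and the functor $(b\to a)\mapsto(e\otimes b\to b\to a)$ are mutually inverse up to the natural transformations given by $\varepsilon$, which $\Phi$ inverts.
So the inclusion becomes an equivalence after localizing both sides at the maps inverted by $\Phi$.
Localizations are cofinal, so $\colim_{\bA^+/a}\Phi\simeq\colim_{\bA/a}\Phi\simeq\Phi a$.
Hence $\Phi|_\bA$ is left Kan extended from $\bA^+$.
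\end{proof}

\section{The Model Category}\label{sec:model}

Let $\M=s\K$, with the degreewise tensor product.
This is the category of sections of the Grothendieck construction of $i\mapsto s\Psh(E\times P_i)$.

Fix a cardinal $\nu\ge\mu$ that is at least the number of morphisms of $I$.
Call an object $X$ of $\F$ or $\F_O$ \emph{$\nu$-bounded} if each presheaf $X_i(c)$ has at most $\nu$ components.
Let $\bB\subseteq\F$ be the full subcategory of $\nu$-bounded objects that are connected in the presheaf category $\K$.
Every $\nu$-bounded object of $\F$ is a coproduct of objects of $\bB$.
For the trivial operad, $\bB$ contains $\bA^{\mathrm{fr}}$, so it is a test category.

\begin{thm}\label{thm:model}
The category $\M$ has a left proper, combinatorial, simplicial symmetric monoidal model structure whose cofibrations are generated by the maps $b\otimes(\partial\Delta^n\to\Delta^n)$ with $b\in\bB$.
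The unit is cofibrant, $\M^c\subseteq s\F$, and a map of cofibrant objects is a weak equivalence if and only if $\Phi$ inverts it.
The functor $\Phi$ induces a symmetric monoidal equivalence $\M^c[W^{-1}]\simeq\C$.
\end{thm}

\begin{proof}
Let $R\colon\M\to s\Psh(\bB)$ be the restricted Yoneda functor and $L$ its left adjoint.
We first transfer the projective model structure along $R$.

The functor $R$ preserves coproducts, and $Rb=y(b)$.
For an inclusion $K\subseteq K'$ of simplicial sets, a pushout of $b\otimes(K\to K')$ is in each degree the inclusion of a summand, whose complement is a coproduct of copies of $b$.
So $R$ preserves such pushouts and their transfinite composites.
In particular, $R$ takes relative cell complexes built from horn inclusions to trivial cofibrations, and the transferred structure exists \cite[11.3.2]{Hir}.
It is combinatorial and simplicial.

The same observation shows that $R$ takes pushouts along relative cell complexes to pushouts along cofibrations, so the structure is left proper.
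It also shows that $Z\to RLZ$ is invertible for cofibrant $Z$.
Hence $L\dashv R$ is a Quillen equivalence.

A tensor product of two objects of $\bB$ is $\nu$-bounded, and so is the unit.
Both are therefore coproducts of objects of $\bB$.
So the pushout-product axiom follows from the one for simplicial sets, and the unit is cofibrant.
Cofibrant objects are degreewise retracts of coproducts of objects of $\bB$, so they lie in $s\F$.

Let $\gamma\colon s\Psh(\bB)\to\Pre(\bB)$ be the localization functor.
By (T2), $\Psi\colon\Pre(\bB)\to\C$ is the localization at a small set of maps \cite[5.5.4.2]{HTT}.
We give $\M$ the corresponding left Bousfield localization \cite[A.3.7.3]{HTT}.
Its weak equivalences are the maps inverted by $\Psi\gamma R$, and it presents $\C$.
By (T1), $\Psi\gamma R\simeq\Phi$ on $s\F$.
This proves the statements about $\Phi$.

It remains to check that the localized structure is monoidal.
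Its generating cofibrations have cofibrant domains, so its generating trivial cofibrations $j$ may also be chosen with cofibrant domains \cite[2.7]{Bar}.
Since $\Phi$ is monoidal, $X\otimes j$ is a trivial cofibration for every cofibrant $X$.
By two-out-of-three, so is the pushout-product of $j$ with a generating cofibration.
\end{proof}

\begin{lem}\label{lem:cofibrant}
Let $X\in\M$.
If each $X_n$ is a coproduct of objects of $\bB$ and each degeneracy is the inclusion of a summand, then $X$ is cofibrant.
\end{lem}

\begin{proof}
The components $X_\sigma$ of the $X_n$ are indexed by the simplices $\sigma$ of a simplicial set, and the degeneracies map components isomorphically onto components.
By the Eilenberg--Zilber lemma, the skeletal filtration builds $X$ by attaching one cell $X_\sigma\otimes(\partial\Delta^n\to\Delta^n)$ for each nondegenerate $n$-simplex $\sigma$.
\end{proof}

\section{The Rigidification Theorem}\label{sec:rigid}

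Throughout this section, $Q$, $O$ and $U$ are bounded operads, $U$ is unital, we are given a map $O\to U$, and
\[
\Pi(Q)\cap\Pi(U)\subseteq\Lambda .
\]
We keep the notation $\A=\CoAlg_O(\C)$, and put $\B=\Alg_Q(\A)$ and $\K_O=\CoAlg_O(\K)$.

\subsection{Free algebras}

The composite $O\to U\to\mathbb U$ defines an $O$-coalgebra in $E$.
The transition functors are $E$-functors, so this gives an object $e\in\F_O$.
Explicitly, $e_i(c)=y(\bar c)$, where $\bar c$ is the image in $U$ of the colour $c$.
As the unit of $E$ is terminal, there is a map $\varepsilon\colon e\to\one$ in $\F_O$.
It is inverted by $\Phi$, because $E\to\C$ is constant.

The $\nu$-bounded objects of $\F_O$ form a test category $\bA$ that is closed under $e\otimes-$.
By Lemma \ref{lem:moretest}, $\bA^+$ is a test category too.
From now on $\Psi$, $h$ and $R$ refer to $\bA^+$.
The next proposition is the only place where the hypothesis on primes is used.

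\begin{prop}\label{prop:free}
Let $V=(V_d)$ be a family of coproducts of objects of $\bA^+$, indexed by the colours of $Q$.
Then the free $Q$-algebra $\Free(V)$ in $\K_O$ lies in $\Alg_Q(\F_O)$, and the canonical map $\Free(\Phi V)\to\Phi\,\Free(V)$ is an equivalence in $\B$.
\end{prop}

\begin{proof}
Write $V_d=e\otimes V_d'$ with $V'_d\in\F_O$.
Let $\theta$ be an $n$-ary operation of $Q$ and $G=\Sigma_\theta$.
At an index $i\in I$ and a colour $c$ of $O$, the summand of (\ref{eq:free}) belonging to $\theta$ is
\[
(y(w)\otimes Z)/G,\qquad w=(\bar c,\dots,\bar c),\quad Z\in J(P_i),
\]
where $G$ permutes the $n$ entries of $w$.

We claim that this action on $w$ is admissible.
An element of $E(z,w)$ is a function from the entries of $w$ to those of $z$, with an operation of $\mathbb U$ on each fibre.
Suppose that $g\in G$ has prime order $p$ and fixes such an element.
Then $g$ preserves each fibre, and acts on it through the symmetry group of its operation.
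It acts nontrivially on some fibre, and the operation on that fibre belongs to $U$.
So $p\in\Pi(Q)\cap\Pi(U)\subseteq\Lambda$, which proves the claim.

By Lemma \ref{lem:flat}, the orbit object $(y(w)\otimes Z)_{hG}$ in $\widehat{P_i}$ is flat.
In particular it is discrete, so it equals $(y(w)\otimes Z)/G$.
The functors $\varphi_i$ are cocontinuous.
Hence $\Phi$ takes the strict formula (\ref{eq:free}) to the homotopical one.
\end{proof}

\subsection{The theory $T$}

For a colour $d$ of $Q$ and $a\in\bA^+$, let $t(d,a)$ be the free $Q$-algebra on $a$ placed in colour $d$.
Let $T\subseteq\Alg_Q(\K_O)$ be the full subcategory of finite coproducts of the $t(d,a)$.
By Proposition \ref{prop:free}, $T$ lies in $\Alg_Q(\F_O)$, and $\Phi\colon T\to\B$ preserves finite coproducts.
By \cite[5.5.8.15]{HTT}, we obtain an adjunction
\[
\Psi_T\colon\Pre_\Sigma(T)\rightleftarrows\B\colon h_T,\qquad h_TY=\Map(\Phi-,Y).
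\]
For $X\in\Alg_Q(\K_O)$, let $R_TX=\Hom(-,X)\in\Pre_\Sigma(T)$.

\begin{prop}\label{prop:theory}
The functor $h_T$ is fully faithful.
For every $X\in\Alg_Q(\F_O)$, the canonical map $\Psi_TR_TX\to\Phi X$ is an equivalence.
\end{prop}

\begin{proof}
For $Z\in\Pre_\Sigma(T)$, let $Z_d\in\Pre(\bA^+)$ be the presheaf $a\mapsto Z(t(d,a))$.
Then $(R_TX)_d=R(X_d)$, and Proposition \ref{prop:free} gives $(h_TY)_d\simeq h(Y_d)$.
The mate of the latter equivalence is a natural map
\[
\beta_Z\colon\Psi(Z_d)\to(\Psi_TZ)_d .
\]
Its source and target preserve sifted colimits in $Z$.
For $Z=y(t)$ with $t\in T$, it is the map $\Psi R(t_d)\to\Phi(t_d)$, which is an equivalence by (T1).
Representables generate $\Pre_\Sigma(T)$ under sifted colimits, so $\beta_Z$ is always an equivalence.

Now take any map $Z\to h_TY$.
In colour $d$, its adjunct $\Psi_TZ\to Y$ precomposed with $\beta_Z$ is the adjunct of $Z_d\to h(Y_d)$.
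For $Z=h_TY$ this is an equivalence by (T2), which gives the first claim.
For $Z=R_TX$ and $Y=\Phi X$ it is an equivalence by (T1), which gives the second.
\end{proof}

\subsection{Comparing strict and coherent bialgebras}

Let $\mathcal N$ be the category of functors from $T^\op$ to simplicial sets that preserve finite products.
It has a model structure with objectwise weak equivalences and fibrations, and its localization is $\gamma\colon\mathcal N\to\Pre_\Sigma(T)$ \cite[5.5.9.1, 5.5.9.3]{HTT}.
The cofibrations are generated by the maps $y(t(d,a))\otimes(\partial\Delta^n\to\Delta^n)$.
Let $\Cell\subseteq\mathcal N$ be the full subcategory of cell complexes.
Applying $R_T$ degreewise gives a functor
\[
R_T\colon\Bi_{Q,O}(\M)=s\Alg_Q(\K_O)\to\mathcal N,
\]
which has a left adjoint $L_T$, also computed degreewise.

\begin{lem}\label{lem:cell}
If $Z\in\Cell$, then $L_TZ\in\Bi_{Q,O}(\M^c)$, and the composite
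\[
\Psi_T\gamma Z\to\Psi_T\gamma R_TL_TZ\to\Phi L_TZ
\]
is an equivalence.
\end{lem}

\begin{proof}
Each $Z_n$ is a coproduct of representables $y(t(d_b,a_b))$, indexed by the elements $b$ of a set $B_n$.
The degeneracies are induced by injections $B_n\to B_{n+1}$ that preserve the labels $(d_b,a_b)$.
So $L_TZ_n=\Free(V_n)$, where $V_n$ is the coproduct of the $a_b$ in their colours.
It lies in $\Alg_Q(\F_O)$ by Proposition \ref{prop:free}.

Expanding (\ref{eq:free}), each underlying object of $\Free(V_n)$ is a coproduct indexed by the isomorphism classes of tuples $(\theta;b_1,\dots,b_r)$.
The summand for such a tuple is the quotient of $a_{b_1}\otimes\dots\otimes a_{b_r}$ by the automorphism group of the tuple.
It is $\nu$-bounded, hence a coproduct of objects of $\bB$.
An injection $B_n\to B_{n+1}$ is injective on isomorphism classes of tuples and bijective on their automorphism groups.
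So the degeneracies are inclusions of summands, and Lemma \ref{lem:cofibrant} shows that $L_TZ$ is colourwise cofibrant.

The coproduct $Z_n$ is the filtered colimit of its finite partial coproducts, which are representable.
It is therefore also a coproduct in $\Pre_\Sigma(T)$.
Thus $\Psi_TZ_n\to\Phi L_TZ_n$ is the map $\Free(\Phi V_n)\to\Phi\,\Free(V_n)$, which is an equivalence by Proposition \ref{prop:free}.
Taking geometric realizations finishes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $Q$ and $O$ satisfy the assumptions of this section.
Then $\Phi$ induces an equivalence
\[
\Bi_{Q,O}(\M^c)[W^{-1}]\simeq\Bi_{Q,O}(\C),
\]
where $W$ is the class of colourwise weak equivalences.
More generally, every full subcategory of $\Bi_{Q,O}(\C)$ that is closed under equivalence is the localization at $W$ of its preimage in $\Bi_{Q,O}(\M^c)$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:model}, $W$ is the class of maps inverted by $\Phi$.
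By Lemma \ref{lem:cell}, we have a functor $L_T\colon\Cell\to\Bi_{Q,O}(\M^c)$ with $\Phi L_T\simeq\Psi_T\gamma$.
This composite is a localization, by Proposition \ref{prop:theory} and Lemma \ref{lem:model}.
Let $W'$ be the class of maps that it inverts.

For $X\in\Bi_{Q,O}(\M^c)$, let $SX\to R_TX$ be the functorial replacement by a cell complex given by the small object argument.
Its adjunct is a natural map $L_TSX\to X$.
Under the equivalence of Lemma \ref{lem:cell}, $\Phi$ takes this map to
\[
\Psi_T\gamma SX\to\Psi_T\gamma R_TX\to\Phi X .
\]
The first arrow is an equivalence by construction.
The second is an equivalence by Proposition \ref{prop:theory}, applied in each simplicial degree.
So $L_TS\to1$ is a natural weak equivalence, and in particular $S$ takes $W$ into $W'$.

Consider the induced functors
\[
\Cell[W'^{-1}]\xrightarrow{\ L_T\ }\Bi_{Q,O}(\M^c)[W^{-1}]\xrightarrow{\ \Phi\ }\B .
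\]
Their composite is an equivalence, so $L_T$ has a left inverse.
It also has the right inverse $S$.
Hence $L_T$ is an equivalence, and so is $\Phi$.

For a full subcategory of $\B$, restrict every functor above to its preimages.
Lemma \ref{lem:model} covers this case, so the same argument applies.
\end{proof}

\section{The Obstruction}\label{sec:sharp}

\subsection{A bialgebra with no strict model}

\begin{thm}\label{thm:obstruction}
Let $\C$ be stable and presentably symmetric monoidal.
Let $Q$ and $O$ be operads, and suppose that $H\mathbb F_p\otimes\one\ne0$ for some $p\in\Pi(Q)\cap\Pi(O)$.
Then there is a $(Q,O)$-bialgebra in $\C$ that is not equivalent to the image of a strict one under any symmetric monoidal functor from an ordinary category to $\C$.
\end{thm}

\begin{proof}
Choose $\theta\in O(c_1,\dots,c_m;c_0)$ and $\theta'\in Q(d_1,\dots,d_n;d_0)$ with symmetries $\sigma$ and $\tau$ of order $p$.
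Let $\alpha$ range over the $p$-cycles of $\sigma$ and $k$ over its fixed points.
Let $\beta$ range over the $p$-cycles of $\tau$ and $l$ over its fixed points.
The inputs in a cycle have a common colour, denoted $c_\alpha$ or $d_\beta$.

Let $H$ be a $(Q,O)$-bialgebra in a symmetric monoidal $\infty$-category $\D$, with underlying objects $H(c,d)$.
Put
\[
H'=\bigotimes_{\alpha,l}H(c_\alpha,d_l),\qquad H''=\bigotimes_{k,\beta}H(c_k,d_\beta).
\]
Apply the cooperation $\theta$ once for each $\beta$, and then the operation $\theta'$ once for each $\alpha$.
This gives maps
\[
X=\bigotimes_\beta H(c_0,d_\beta)\otimes H'\to\bigotimes_{\alpha,\beta}H(c_\alpha,d_\beta)^{\otimes p}\otimes H'\otimes H''\to\bigotimes_\alpha H(c_\alpha,d_0)\otimes H''=Z .
\]
Let the cyclic group $C_p$ rotate each $p$-fold power in the middle, and act trivially on all other factors.
Since $\sigma$ fixes $\theta$ and $\tau$ fixes $\theta'$, both maps are equivariant.
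The actions on $X$ and $Z$ are trivial, so the composite is a map
\[
\lambda_H\colon BC_p\to\Map_\D(X,Z).
\]
This construction is preserved by symmetric monoidal functors and by equivalences of bialgebras.
If $\D$ is an ordinary category, then $\lambda_H$ is constant.
It therefore suffices to find $H$ in $\C$ for which $\lambda_H$ is not nullhomotopic.

Let $N$ be the groupoid of finite sets, a commutative monoid in spaces under disjoint union.
Together with the diagonal, this makes $N$ a $(\Com,\Com)$-bialgebra, and hence a $(Q,O)$-bialgebra.
Let $H=\Sigma^\infty_+N\otimes\one$.
Evaluate $\lambda_H$ at the tuple of singletons, and project to a factor indexed by some $\alpha$.
The result is adjoint to the map $\Sigma^\infty_+g\otimes\one$, where $g\colon BC_p\to N$ classifies a finite $C_p$-set with $r\ge1$ free orbits, one for each $\beta$.

The permutation representation of this set has mod $p$ total Chern class $(1-x^{p-1})^r\neq1$, where $x$ generates $H^2(BC_p;\mathbb F_p)$.
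So $g$ is nonzero on reduced mod $p$ homology.
Hence the map
\[
H\mathbb F_p\otimes\Sigma^\infty BC_p\to H\mathbb F_p\otimes\Sigma^\infty_+N
\]
has the identity of a shift of $H\mathbb F_p$ as a retract, and it remains nonzero after tensoring with $\one$.
If $\lambda_H$ were nullhomotopic, then $\Sigma^\infty_+g\otimes\one$ would factor through $\Sigma^\infty_+BC_p\otimes\one\to\one$.
It would then vanish on the fibre $\Sigma^\infty BC_p\otimes\one$, a contradiction.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{cor:iff}
Let $R$ be a connective $E_\infty$-ring, $Q$ an operad and $O$ a unital operad.
Some model of $\Mod_R$ rigidifies $(Q,O)$-bialgebras if and only if every prime in $\Pi(Q)\cap\Pi(O)$ is invertible in $\pi_0R$.
For each $\mu$, one model serves for all such pairs with at most $\mu$ operations.
\end{cor}

\begin{proof}
For sufficiency, apply Theorem \ref{thm:main} with $U=O$ and with $\Lambda$ the set of primes invertible in $\pi_0R$.
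For necessity, if $p$ is not invertible, then $\pi_0(H\mathbb F_p\otimes R)=\pi_0R/p\neq0$, and Theorem \ref{thm:obstruction} applies.
\end{proof}

\begin{example}
For any $\C$, the single model $\M$ rigidifies bialgebras, commutative bialgebras and cocommutative bialgebras.
Bicommutative bialgebras over a connective $R$ can be rigidified exactly when $\pi_0R$ is a $\mathbb Q$-algebra.
By the last sentence of Theorem \ref{thm:main}, Hopf algebras of the first three kinds are modelled by the strict bialgebras whose shear map is a weak equivalence.
\end{example}

\begin{example}
The two-coloured operad $O$ for a monoid and a left module maps to $U=\Ass$, so every bounded $Q$ is allowed.
Taking $Q$ to be trivial, $\Ass$ or $\Com$, we find that $\M$ rigidifies three kinds of pairs: a coalgebra with a comodule, a bialgebra with a comodule algebra, and a commutative bialgebra with a commutative comodule algebra.
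\end{example}

\begin{example}
Take $\mu\ge2^{\aleph_0}$.
The operad $\mathsf{Disk}(\mathbb R^n)$ of disjoint discs is unital and has no symmetries.
Its algebras on which all unary operations act invertibly are the $E_n$-algebras \cite[5.4.5.9]{HA}.
Use this operad for finite $n$, and $\Com$ for $n=\infty$.
Then for all $1\le m,n\le\infty$, not both infinite, $E_m$-algebras in $E_n$-coalgebras in $\C$ are modelled by the strict bialgebras in $\M^c$ whose unary operations are weak equivalences.
\end{example}

These results have limits.
The model $\M$ depends on $\mu$ and is far from explicit.
The theorem concerns bialgebras whose underlying objects are cofibrant, and we have not constructed a model structure on the category of all strict bialgebras.
Finally, when $O$ is not unital, the sufficient condition involves $U$ while the necessary condition involves only $O$.
We do not know which of the two is the exact criterion.

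\appendix

\section{Appendix: Localizations and dense functors}\label{sec:appendix}

A functor $q\colon D\to D'$ of $\infty$-categories is a \emph{localization} if it is universal among functors inverting the morphisms that $q$ inverts.

\begin{lem}\label{lem:loc}
\begin{enumerate}
\item A functor with a fully faithful left or right adjoint is a localization.
\item A localization $q$ is cofinal, and restriction of presheaves along $q$ is fully faithful.
\item A map of cocartesian fibrations that preserves cocartesian morphisms and is a localization on each fibre is a localization.
In particular, a cocartesian fibration with weakly contractible fibres is a localization.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) and (2), see \cite[\S7.1]{Cis}.
Part (3) follows from \cite[2.1.4]{Hin}.
\end{proof}

Let $G\colon D\to\A$ be a functor from a small $\infty$-category to a presentable one.
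It induces an adjunction $\Psi_G\colon\Pre(D)\rightleftarrows\A\colon h_G$.
We call $G$ \emph{dense} if $h_G$ is fully faithful.

\begin{lem}\label{lem:dense}
\begin{enumerate}
\item If $q\colon D'\to D$ is a localization, then $G$ is dense if and only if $Gq$ is.
\item If $j\colon D_0\to D$ is fully faithful and $G$ is left Kan extended along $j$, then $G$ is dense if and only if $Gj$ is.
In particular, a small full subcategory of $\A$ that contains a dense one is dense.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $h_{Gq}=q^*h_G$, and $q^*$ is fully faithful.

(2) The natural map $\Psi_{Gj}j^*\to\Psi_G$ is a map of cocontinuous functors.
By hypothesis it is an equivalence on representables, so it is an equivalence.
Precomposing with $h_G$ identifies the counits of the two adjunctions.
\end{proof}

\begin{lem}\label{lem:model}
Let $\mathcal N$ be a model category with functorial factorizations.
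Let $\mathcal N_0$ be a full subcategory of cofibrant objects containing the image of a functorial cofibrant replacement.
Suppose that $\Psi\colon\mathcal N[W^{-1}]\to\B$ has a fully faithful right adjoint.
Let $\B'\subseteq\B$ be a full subcategory closed under equivalence, with preimage $\mathcal N_0'\subseteq\mathcal N_0$.
Then $\mathcal N_0'\to\B'$ is a localization.
\end{lem}

\begin{proof}
The preimage $\mathcal N'$ of $\B'$ in $\mathcal N$ is closed under weak equivalence.
Mapping spaces in both $\mathcal N'[W^{-1}]$ and $\mathcal N[W^{-1}]$ are computed by zigzags $X\xleftarrow{\sim}\cdot\to\cdot\xleftarrow{\sim}Y$ \cite{DK,BK}.
So $\mathcal N'[W^{-1}]$ is the full subcategory $\Psi^{-1}\B'$.
Functorial replacement identifies it with $\mathcal N_0'[W^{-1}]$.

The functor $\Psi^{-1}\B'\to\B'$ has a fully faithful right adjoint, so it is the localization at the components of the unit.
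Each of these is represented by a morphism of $\mathcal N'_0$ with fibrant target, and the claim follows.
\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{Bar} C.~Barwick, \emph{On left and right model categories and left and right Bousfield localizations}, Homology Homotopy Appl. \textbf{12} (2010).

\bibitem{BK} C.~Barwick and D.~M.~Kan, \emph{Partial model categories and their simplicial nerves}, arXiv:1102.2512.

\bibitem{BW} J.~Beardsley and L.~Z.~Wong, \emph{The enriched Grothendieck construction}, Adv. Math. \textbf{344} (2019); arXiv:1804.03829.

\bibitem{BW2} J.~Beardsley and L.~Z.~Wong, \emph{The operadic nerve, relative nerve and the Grothendieck construction}, Theory Appl. Categ. \textbf{34} (2019).

\bibitem{Cis} D.-C.~Cisinski, \emph{Higher Categories and Homotopical Algebra}, Cambridge University Press, 2019.

\bibitem{Dug} D.~Dugger, \emph{Universal homotopy theories}, Adv. Math. \textbf{164} (2001).

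\bibitem{DK} W.~G.~Dwyer and D.~M.~Kan, \emph{Function complexes in homotopical algebra}, Topology \textbf{19} (1980).

\bibitem{GHN} D.~Gepner, R.~Haugseng and T.~Nikolaus, \emph{Lax colimits and free fibrations in $\infty$-categories}, Doc. Math. \textbf{22} (2017).

\bibitem{Hin} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. \textbf{18} (2016).

\bibitem{Hir} P.~S.~Hirschhorn, \emph{Model Categories and Their Localizations}, American Mathematical Society, 2003.

\bibitem{HTT} J.~Lurie, \emph{Higher Topos Theory}, Princeton University Press, 2009.

\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem{NS} T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal $\infty$-categories are represented by symmetric monoidal model categories}, Algebr. Geom. Topol. \textbf{17} (2017).

\bibitem{PaS} D.~Pavlov and J.~Scholbach, \emph{Admissibility and rectification of colored symmetric operads}, J. Topol. \textbf{11} (2018).

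\bibitem{Per1} M.~P\'eroux, \emph{Coalgebras in the Dwyer--Kan localization of a model category}, Proc. Amer. Math. Soc. \textbf{150} (2022); arXiv:2006.09407.

\bibitem{Per2} M.~P\'eroux, \emph{The coalgebraic enrichment of algebras in higher categories}, J. Pure Appl. Algebra \textbf{226} (2022).

\bibitem{Per3} M.~P\'eroux, \emph{Rigidification of connective comodules}, arXiv:2006.09398.

\bibitem{PeS} M.~P\'eroux and B.~Shipley, \emph{Coalgebras in symmetric monoidal categories of spectra}, Homology Homotopy Appl. \textbf{21} (2019); arXiv:1708.02592.

\bibitem{PRY} D.~Petersen, V.~Roca i Lucio and S.~Yalin, \emph{Point-set models for homotopy coherent coalgebras}, arXiv:2601.03101.

\bibitem{Pir} T.~Pirashvili, \emph{On the PROP corresponding to bialgebras}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{43} (2002).

\bibitem{SS} S.~Sagave and C.~Schlichtkrull, \emph{Diagram spaces and symmetric spectra}, Adv. Math. \textbf{231} (2012).

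\bibitem{Shi} B.~Shipley, \emph{A convenient model category for commutative ring spectra}, Contemp. Math. \textbf{346} (2004).

\end{thebibliography}

\end{document}
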